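# A short proof of Wolf's theorem on fractional factors and component factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wolf characterized the graphs $G$ that satisfy $\operatorname{iso}(G-S)\le \frac nm|S|$ for all $S$, where $0<m<n$, by fractional factors and by factors consisting of trees and short odd cycles. We give a short, self-contained proof of the full theorem. It uses no factor theorem and no alternating paths. The main idea is to allow negative edge weights: in an edge-minimal graph, the degree bounds alone force every weight to be positive.

## 1. Introduction

Graphs are finite and simple, and $\operatorname{iso}(G)$ is the number of isolated vertices of $G$. A *fractional $[1,r]$-factor* is a function $E(G)\to[0,1]$ whose sum over the edges at each vertex lies in $[1,r]$. For a family $\mathcal F$ of graphs, an *$\mathcal F$-factor* is a spanning subgraph each of whose components is isomorphic to a member of $\mathcal F$.

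Fix integers $0<m<n$. Let $\mathcal T_{n/m}$ be the family of trees $T$ such that $T$ satisfies condition (1) below, but $T-e$ violates it for every edge $e$. Put
$$\mathcal F=\mathcal T_{n/m}\cup\Big\{C_{2i+1}: 1\le i<\frac{m}{n-m}\Big\}.$$

**Theorem** (Wolf [10, Theorem 1.6]). *For every graph $G$, the following are equivalent.*

1. *$\operatorname{iso}(G-S)\le\frac nm|S|$ for every $S\subseteq V(G)$.*
2. *$G$ has a fractional $[1,\frac nm]$-factor.*
3. *$G$ has a fractional $[1,\frac nm]$-factor with values in $\{0,\frac1m,\dots,\frac{m-1}m,1\}$.*
4. *$G$ has an $\mathcal F$-factor.*

### Previous work

Tutte [9] characterized condition (1) by component factors for the ratio $1$. Las Vergnas [7] and Amahashi and Kano [1] did so for integer ratios at least $2$, and Kano, Lu and Yu [6] for half-integer ratios. Roberts [8] proved a related statement for bipartite graphs: under additional hypotheses, a graph that is edge-minimal for a one-sided Hall-type condition is a tree.

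The only proof of the general theorem that I know is Wolf's. Following [6], it derives (1)⇒(3) from the $(g,f)$-factor theorem of Anstee [2] and Heinrich, Hell, Kirkpatrick and Liu [5]. It then proves (1)⇒(4) through nine claims about an edge-minimal spanning subgraph. Three separate arguments exclude even closed trails, two cycles joined by a path, and a component containing both a cycle and a leaf. Each makes a two-level extremal choice of fractional factor and modifies it along an alternating trail.

### What is new

The new contribution is the proof, and specifically the use of signed weights through Lemma 2. This lemma lets us prescribe weighted degrees in a minimal graph and solve the resulting linear equations without checking signs. It yields two simplifications.

- One dimension count replaces all three alternating-trail arguments and the analysis of intersecting cycles.
- The integrality statement (3) comes out together with (4), instead of being an input to it. So we need only the real-valued equivalence (1)⇔(2), which we prove directly. The $(g,f)$-factor theorem is not needed, and neither is Hall's theorem or linear programming duality.

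The only outside facts used are that a continuous function on a nonempty compact set attains its minimum, and the rank–nullity theorem.

Several ingredients are borrowed. Passing to an edge-minimal subgraph, and the easy half of Lemma 1, are as in [6, 10]. The other half of Lemma 1 adapts to general graphs the sum-of-squares argument for bipartite load balancing, as given by Bernstein, Holm and Rotenberg [4, §3]. The injectivity step in Proposition 4 is the standard argument for vertices of fractional matching polytopes; see Behrend [3]. That argument by itself still allows odd cycles with trees attached. Lemma 2 rules these out.

## 2. The proof

We scale all weights by $m$. A *weighting* of a graph $(V,E)$ is any function $h:E\to\mathbb R$, **with negative values allowed**. The *load* $d_h(v)$ is the sum of the weights of the edges at $v$. For a function $d$ on $V$, write $d(X)=\sum_{v\in X}d(v)$.

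- A weighting is *admissible* if all its loads lie in $[m,n]$.
- A graph is *feasible* if it has a nonnegative admissible weighting.
- A feasible graph $F$ is *minimal* if $F-e$ is infeasible for every edge $e$.

If $h\ge0$ is admissible, then so is $\min(h,m)$: no load increases, and any vertex whose load decreases still has an edge of weight $m$. Dividing by $m$, we see that (2) says exactly that $G$ is feasible. Likewise, (3) says exactly that $G$ has a nonnegative integer admissible weighting.

**Lemma 1.** *A graph $G$ is feasible if and only if it satisfies (1).*

*Proof.* Let $h\ge0$ be admissible, and let $I$ be the set of isolated vertices of $G-S$. Every edge at $I$ goes to $S$, so $m|I|\le d_h(I)\le d_h(S)\le n|S|$.

Conversely, assume (1). Taking $S=\emptyset$ shows that $G$ has no isolated vertex, so there are weightings $h\ge 0$ with all loads at least $m$. Among them, choose one that minimizes $\Phi(h)=\sum_v d_h(v)^2$. It exists by compactness, since $0\le h(e)\le\sqrt{\Phi(h)}$ for each edge $e$. Suppose that its largest load $M$ exceeds $n$. Let $S$ be the set of vertices of load $M$, and let $I$ be the set of vertices joined to a vertex of $S$ by an edge of positive weight.

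Take $u\in I$ and $s\in S$ with $h(us)>0$.

- We have $d_h(u)=m$, and in particular $u\notin S$. Otherwise we could decrease $\Phi$ by lowering $h(us)$ slightly.
- Every neighbour $w$ of $u$ lies in $S$. Otherwise we could move a small weight $\varepsilon>0$ from $us$ to $uw$, changing $\Phi$ by $2\varepsilon(d_h(w)-M+\varepsilon)<0$.

Thus the vertices of $I$ are isolated in $G-S$, and every edge of positive weight that meets $I\cup S$ joins $I$ to $S$. Hence
$$m|I|=d_h(I)=d_h(S)=M|S|>n|S|,$$
contradicting (1). So $M\le n$, and $h$ is admissible. ∎

**Lemma 2.** *Every admissible weighting of a minimal graph is strictly positive.*

*Proof.* A nonnegative admissible weighting cannot vanish on an edge, since that edge could then be deleted. In particular, there is an admissible $h>0$. Suppose that an admissible $g$ has a value $\le0$. Move along the line segment from $h$ to $g$ until some weight first becomes zero. Every weighting on the segment is admissible, so we reach a nonnegative admissible weighting that vanishes on an edge, a contradiction. ∎

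**Lemma 3.** *Let $T$ be a tree with colour classes $A$ and $B$. Every function $d:V(T)\to\mathbb Z$ with $d(A)=d(B)$ is the load function of an integer weighting. In particular, if $m|B|\le m|A|\le n|B|$, then $T$ has an integer admissible weighting.*

*Proof.* Root $T$ and work from the leaves towards the root. At each non-root vertex $v$, choose the weight of the edge to its parent so that $d_h(v)=d(v)$. The root then has the correct load too, because $d_h(A)=d_h(B)$.

For the last assertion, put $d=m$ on $A$. To define $d$ on $B$, write $m|A|$ as a sum of $|B|$ integers from $[m,n]$. ∎

**Proposition 4.** *Every connected minimal graph $F=(V,E)$ belongs to $\mathcal F$ and has a positive integer admissible weighting.*

*Proof.* Suppose first that $F$ is a tree, with colour classes $A,B$ and $|A|\ge|B|$. By Lemma 1, $F\in\mathcal T_{n/m}$. Condition (1) with $S=B$ gives $m|A|\le n|B|$. Lemma 3 now gives an integer admissible weighting, which is positive by Lemma 2.

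Suppose next that $F$ is not a tree, so that $|E|\ge|V|$. The linear map $h\mapsto d_h$ from $\mathbb R^E$ to $\mathbb R^V$ is injective. Otherwise, adding a suitable multiple of a nonzero kernel vector to an admissible weighting would make some weight zero, contrary to Lemma 2. Therefore $|E|=|V|$ and the map is bijective.

In particular, some weighting has all loads equal to $m$. It is admissible, hence positive by Lemma 2. An edge at a leaf would have weight $m$ and use up the whole load of its other end, forcing $F=K_2$, which is a tree. So all degrees are at least $2$. As $|E|=|V|$, the graph $F$ is a cycle.

Delete an edge $e$. The path $F-e$ has colour classes of sizes $|B|=i\ge1$ and $|A|\in\{i,i+1\}$. It has no admissible weighting, since extending one by $0$ on $e$ would contradict Lemma 2. By Lemma 3, $m|A|>ni$. Hence $|A|=i+1$ and $i(n-m)<m$, so $F=C_{2i+1}\in\mathcal F$. Finally, the constant weighting $\lceil m/2\rceil$ is admissible on $F$, because its loads equal $m$ or $m+1\le n$. ∎

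**Proof of the Theorem.** Lemma 1 is (1)⇔(2), and (3)⇒(2) is trivial.

For (4)⇒(2), note that the trees in $\mathcal F$ are feasible by Lemma 1, and cycles are feasible with constant weight $m/2$. Give weight $0$ to the edges outside the factor.

Finally, assume (2). Delete edges from $G$ until the graph is minimal. A graph is feasible exactly when all its components are, so each component of the resulting spanning subgraph is minimal. Proposition 4 gives (4). It also gives (3), once the deleted edges receive weight $0$. ∎

## 3. Two by-products

Nothing in this section is needed for the proof above.

### Real ratios and Tutte's theorem

Let $r\ge1$ be real, and run Section 2 with $m=1$ and $n=r$, dropping all claims of integrality. In Lemma 3, allow real $d$ and put $d=|A|/|B|$ on $B$. In the proof of Proposition 4, omit the last sentence. The rest is unchanged. Thus (1), (2) and (4) are equivalent for every real ratio $r\ge1$, where the permitted cycles are the $C_{2i+1}$ with $i\ge 1$ and $i(r-1)<1$.

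For $r=1$, all loads equal $1$, so the leaf argument in Proposition 4 shows that the only minimal tree is $K_2$. We recover Tutte's theorem [9]: $\operatorname{iso}(G-S)\le|S|$ for all $S$ if and only if $G$ has a spanning subgraph whose components are single edges and odd cycles.

### The trees in $\mathcal T_{n/m}$

Return to integers $0<m<n$. The same lemmas give Wolf's second theorem, which we state with weights scaled by $m$.

Let $T$ be a tree with colour classes $A,B$, where $|A|\ge|B|>0$. For an edge $e$, take the component of $T-e$ containing the end of $e$ that lies in $A$. Let $A_e\subseteq A$ and $B_e\subseteq B$ be its colour classes. Put $\delta=m|A|-n(|B|-1)$.

**Corollary 5** (Wolf [10, Theorem 4.1]). *The following are equivalent.*

- (a) *$T\in\mathcal T_{n/m}$.*
- (b) *For every $x\in B$, there is an admissible weighting with values in $\{1,\dots,m\}$ whose loads are $m$ on $A$, $n$ on $B\setminus\{x\}$, and $\delta$ at $x$.*
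- (c) *$m|A|\le n|B|$, and $m|A_e|>n|B_e|$ for every edge $e$.*

*Proof.* By Lemma 1, (a) says that $T$ is minimal. Every weighting satisfies
$$h(e)=d_h(A_e)-d_h(B_e),\tag{$*$}$$
because the edges inside the component cancel.

(a)⇒(b). Condition (1) gives $m|A|\le n|B|$. Since $T$ has fewer than $2|A|$ edges, some $a\in A$ is a leaf. Let $b$ be its neighbour. Start with all prescribed loads equal to $m$. Raise the loads in $B$ towards $n$, one vertex after another with $b$ last, and stop as soon as they sum to $m|A|$. By Lemmas 3 and 2, a positive weighting realizes these loads.

If $B\ne\{b\}$, then $b$ has an edge besides $ab$, so its load exceeds $m$. In either case, therefore, all of $B\setminus\{b\}$ has load $n$. So $b$ has load $\delta$, and $m\le\delta\le n$. For any $x\in B$, Lemmas 3 and 2 now give a positive integer admissible weighting with the loads in (b). Its values are at most $m$, since every edge meets $A$.

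(b)⇒(c). The inequality $\delta\le n$ says that $m|A|\le n|B|$. Given $e$, let $x$ be its end in $B$. Then $x\notin B_e$, and $(*)$ gives $m|A_e|-n|B_e|=h(e)>0$.

(c)⇒(a). By Lemma 3, $T$ has an admissible weighting. By $(*)$, every admissible weighting satisfies $h(e)\ge m|A_e|-n|B_e|>0$ for all $e$. Hence $T$ is feasible and no $T-e$ is. ∎
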